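\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\Hom}{Hom}

\title{Symmetry groupoids of Picard 2-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A strict Picard 2-category $\cD$ determines a stable 2-type $K\cD$.
Gurski, Johnson, Osorno and Stephan proved that if $\cD$ is skeletal
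and the bottom Postnikov invariant is surjective, then the 0-connected
cover of $K\cD$ splits. In particular $K\cD$ is not the 2-truncation
of the sphere spectrum. We give a short proof. The strictly invertible
objects of $\cD$ and the symmetries between them form an ordinary
Picard category inside $\cD$. The classes of these objects therefore
come from a stable 1-type, and $\eta^2$ annihilates them.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limits of strictness in algebraic models for
stable homotopy types. Every stable 2-type is the $K$-theory of a
strict Picard 2-category \cite{GJO19}, but Gurski, Johnson, Osorno and
Stephan \cite{GJOS17} showed that the model cannot always be taken
skeletal as well.

We have two goals. The first is to prove their theorem without
computing any Postnikov invariant in categorical terms. The second is
to locate the obstruction more exactly: it is already carried by a
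single object with a strict inverse.

\subsection{Background and motivation}

Picard categories model stable 1-types, and Johnson and Osorno proved
that each one is equivalent to a Picard category that is both strict
and skeletal \cite[Theorem 2.2]{JO12}. Such a model is as small as
possible, since its objects are the elements of $\pi_0$ and the
automorphisms of an object are the elements of $\pi_1$. It is natural
to ask for similar models in dimension 2, above all for the sphere
spectrum $\bS$. The main theorem of \cite{GJOS17} rules this out. In
its statement, $k_0$ and $k_1i_1$ are the Postnikov data recalled in
Section~\ref{sec:postnikov}.

\begin{thm}[\cite{GJOS17}; Theorem~\ref{thm:main} and
  Corollary~\ref{cor:sphere} below]\label{thm:intro-main}
  Suppose that $\cD$ is a strict skeletal Picard 2-category for which
  $k_0\colon\pi_0K\cD\to\pi_1K\cD$ is onto. Then $k_1i_1$ is null, and
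  the 0-connected cover of $K\cD$ is equivalent to
  $\Sigma H(\pi_1K\cD)\times\Sigma^2H(\pi_2K\cD)$. No strict skeletal
  Picard 2-category models the 2-truncation of $\bS$.
\end{thm}

\subsection{Strict inverses and strict skeletalization}

Both $k_0$ and $k_1i_1$ correspond to multiplication by the Hopf
element $\eta\in\pi_1\bS$, and every object of a strict skeletal
Picard 2-category has a strict inverse. So
Theorem~\ref{thm:intro-main} follows from the next statement, which
has no skeletal or surjectivity hypothesis.

\begin{thm}[Theorem~\ref{thm:eta}]\label{thm:intro-eta}
  If an object $x$ of a permutative Gray-monoid $\cD$ has a strict
  inverse, then $\eta^2[x]=0$ in $\pi_2K\cD$.
\end{thm}

To prove it, we keep only the strictly invertible objects of $\cD$,
the 1-cells generated by their symmetries, and the identity 2-cells.
The result is a groupoid $\cP$, and it is closed under all the
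symmetric monoidal structure of $\cD$. The class $[x]$ lifts to
$K\cP$, and $\pi_2K\cP=0$.

\subsection{Relation to earlier work}

The only earlier proof of Theorem~\ref{thm:intro-main} that we know is
the one in \cite{GJOS17}. It finds a formula for $k_0$ using the
results of \cite{JO12}. It then proves, by 2-monadic strictification
of diagrams, that $K(\Sigma C)\simeq\Sigma KC$ for a permutative
category $C$. This yields a formula for $k_1i_1$, which is evaluated
on the image of $k_0$. The two formulas and the suspension theorem
have their own interest, but we neither use nor reprove them.

Two algebraic observations are shared with that proof. One is that
inverses in a skeletal Picard 2-category are strict. The other is that
symmetries interchange strictly with all 1-cells. The latter is an
axiom in Schommer-Pries's formulation \cite[Definition 2.28]{SP11} and
is \cite[Proposition 3.41]{GJO17} in the formulation used here; we
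include the short argument. Our contribution is to use these
observations to build the subobject $\cP$, after which functoriality
of $K$ finishes the proof. The general principle that too much
strictness forces homotopy operations to vanish is an old one; see
\cite{Sim98} for the case of strict 3-groupoids.

\subsection*{Outline}

Section~\ref{sec:algebra} recalls the definitions and constructs
$\cP$. Section~\ref{sec:homotopy} states the standard facts we use
about $K$-theory and Postnikov towers and proves both theorems. It
ends with a stable 2-type that our argument excludes and
Theorem~\ref{thm:intro-main} does not.

\section{Picard 2-categories and symmetry groupoids}
\label{sec:algebra}

This section contains all the categorical algebra that we need. The
definitions are those of \cite{GJO17,GJOS17}. In particular,
composition in a 2-category is strictly associative and unital.

\subsection{Picard 2-categories}

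A \emph{Gray-monoid} $(\cD,\oplus,e)$ is a monoid for the Gray tensor
product $\otimes$ of 2-categories. We write $\oplus$ as juxtaposition
and composition of 1-cells as $\circ$. The objects of $\cD$ form a
monoid, which acts strictly on both sides of $\cD$ by 2-functors. For
1-cells $f\colon x\to x'$ and $g\colon y\to y'$ there is an invertible
\emph{Gray structure 2-cell}
\[
  \Sigma_{f,g}\colon (fy')\circ(xg)\Longrightarrow(x'g)\circ(fy).
\]
Among the axioms, listed in full in \cite[Explanation 12.2.35]{JY21},
are the following.
\begin{enumerate}
\item[(G1)] $\Sigma_{\id,g}$ is an identity, and
  $\Sigma_{f'\circ f,g}$ is the pasting of $\Sigma_{f',g}$ and
  $\Sigma_{f,g}$.
\item[(G2)] $\Sigma_{af,g}=a\Sigma_{f,g}$ and
  $\Sigma_{fb,g}=\Sigma_{f,bg}$ for all objects $a$ and $b$.
\end{enumerate}

\begin{defn}\label{defn:pgm}
  Let $\tau$ be the symmetry of the Gray tensor product. A
  \emph{permutative Gray-monoid} is a Gray-monoid equipped with a
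  2-natural isomorphism $\beta\colon\oplus\Rightarrow\oplus\circ\tau$,
  with components $\beta_{x,y}\colon xy\to yx$, that satisfies three
  equalities of transformations:
  \begin{enumerate}
  \item[(S1)] $\beta_{y,x}\circ\beta_{x,y}=\id_{xy}$;
  \item[(S2)] $\beta_{e,x}=\id_x$;
  \item[(S3)] $\beta_{x,yz}=(y\beta_{x,z})\circ(\beta_{x,y}z)$.
  \end{enumerate}
  A \emph{strict map} is a 2-functor that preserves $\oplus$, $e$ and
  $\beta$ exactly.
\end{defn}

\begin{rmk}\label{rmk:constraints}
  We have named each transformation by its components, but an equality
  of transformations also equates their naturality constraints. The
  two sides of (S3) are transformations between 2-functors
  $\cD^{\otimes3}\to\cD$. The factor $\beta_{x,y}z$ is
  $\beta\otimes\id$ whiskered by $\oplus$, so its constraint at a
  1-cell $g$ in the variable $z$ is $\Sigma_{\beta_{x,y},g}$.
\end{rmk}

\begin{defn}
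  A permutative Gray-monoid is a \emph{strict Picard 2-category} if
  its 2-cells are isomorphisms, its 1-cells are equivalences, and each
  object $x$ admits an object $x^*$ with $xx^*\simeq e\simeq x^*x$. It
  is \emph{skeletal} if equivalent objects are equal.
\end{defn}

\begin{defn}
  A \emph{strict inverse} of an object $x$ is an object $x^*$ with
  $xx^*=e=x^*x$. The objects that have a strict inverse form a group,
  which we denote by $G$.
\end{defn}

\subsection{The symmetry groupoid}

Fix a permutative Gray-monoid $\cD$. We first recall why its
symmetries interchange strictly with every 1-cell.

\begin{lem}[{\cite[Proposition 3.41]{GJO17}}]\label{lem:interchange}
  For all objects $x,y$ and every 1-cell $g\colon z\to z'$, the 2-cell
  $\Sigma_{\beta_{x,y},g}$ is an identity.
\end{lem}

\begin{proof}
  The naturality constraint of the right side of (S3) at
  $x\otimes y\otimes g$ is the following pasting.
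  \[
  \begin{tikzcd}[column sep=5.5em,row sep=3em]
    xyz \arrow[r,"\beta_{x,y}z"] \arrow[d,"xyg"']
      \arrow[dr,phantom,"\Sigma_{\beta_{x,y},g}"]
    & yxz \arrow[r,"y\beta_{x,z}"] \arrow[d,"yxg"]
      \arrow[dr,phantom,"="]
    & yzx \arrow[d,"ygx"] \\
    xyz' \arrow[r,"\beta_{x,y}z'"']
    & yxz' \arrow[r,"y\beta_{x,z'}"']
    & yz'x
  \end{tikzcd}
  \]
  The right square is an identity by 2-naturality of $\beta$ at
  $x\otimes g$. By (S3), the whole pasting is the constraint of
  $\beta$ at $x\otimes yg$, which is also an identity. Thus
  $\Sigma_{\beta_{x,y},g}$ whiskered by $y\beta_{x,z'}$ is an
  identity. By (S1), whiskering further by $y\beta_{z',x}$ returns
  $\Sigma_{\beta_{x,y},g}$.
\end{proof}

\begin{defn}
  The \emph{symmetry groupoid} of $\cD$ is the sub-2-category
  $\cP\subseteq\cD$ described as follows.
  \begin{itemize}
  \item Its objects are the elements of $G$.
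  \item Its 1-cells are the identities and the finite composites of
    1-cells $a\beta_{x,y}b$ with $a,b,x,y\in G$.
  \item Its only 2-cells are identities.
  \end{itemize}
  It is a groupoid because $a\beta_{x,y}b$ has inverse
  $a\beta_{y,x}b$.
\end{defn}

\begin{prop}\label{prop:sub}
  The structure of $\cD$ restricts to make $\cP$ a permutative
  Gray-monoid, and the inclusion $\cP\to\cD$ is a strict map.
\end{prop}

\begin{proof}
  The objects of $\cP$ include $e$ and are closed under products.
  Multiplication by an element of $G$, on either side, preserves
  composition and takes generating 1-cells to generating 1-cells. It
  therefore preserves $\cP$. For any 1-cell $g$, axiom (G2) and
  Lemma~\ref{lem:interchange} give
  \[
    \Sigma_{a\beta_{x,y}b,\,g}=a\,\Sigma_{\beta_{x,y},\,bg}=\id.
  \]
  By (G1), $\Sigma_{f,g}$ is then an identity for every 1-cell $f$ of
  $\cP$. Hence $\oplus$ sends all the generating cells of
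  $\cP\otimes\cP$ into $\cP$. The components $\beta_{x,y}$ with
  $x,y\in G$ lie in $\cP$ by definition. The axioms are equations
  between cells, and they hold in $\cP$ because they hold in $\cD$.
\end{proof}

\section{Stable homotopy theory of the symmetry groupoid}
\label{sec:homotopy}

We now apply $K$-theory to the inclusion $\cP\to\cD$. We begin by
listing the general results that we quote.

\subsection{\texorpdfstring{$K$}{K}-theory and Postnikov data}
\label{sec:postnikov}

Let $B\cD$ be the classifying space of a 2-category $\cD$. When $\cD$
has only identity 2-cells, this is the usual classifying space of a
category. The classifying space of a groupoid has no homotopy above
degree 1. That of a 2-category whose 1-cells are equivalences and
whose 2-cells are isomorphisms has none above degree 2
\cite[Remark 4.4]{CCG10}.

The $K$-theory of a permutative Gray-monoid $\cD$ is defined in
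\cite[Section 6.1]{GJO17} by a special $\Gamma$-2-category which is
functorial in $\cD$ and has $\cD$ as its first level. Segal's theorem
on special $\Gamma$-spaces \cite[Proposition 1.4]{Seg74} then gives
the following.

\begin{thm}[\cite{GJO17,Seg74}]\label{thm:K}
  $K$-theory is a functor from permutative Gray-monoids and strict
  maps to connective spectra. There is a natural map
  $B\cD\to\Omega^\infty K\cD$, and it is a weak equivalence if
  $\pi_0B\cD$ is a group under $\oplus$.
\end{thm}

\begin{notn}
  We write $[x]\in\pi_0K\cD$ for the image of an object $x$ under this
  map. A \emph{stable $n$-type} is a connective spectrum with no
  homotopy above degree $n$. For a connective spectrum $X$ with
  1-truncation $X_1$, the Postnikov tower provides maps
  \[
    H\pi_0X\xrightarrow{\,k_0\,}\Sigma^2H\pi_1X
    \qquad\text{and}\qquad
    \Sigma H\pi_1X\xrightarrow{\,i_1\,}X_1
    \xrightarrow{\,k_1\,}\Sigma^3H\pi_2X.
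  \]
\end{notn}

The next result is classical. We state it in its stable form.

\begin{thm}[{\cite[(27.1)]{EM54a}, \cite[Theorem 20.1]{EM54b}}]
  \label{thm:EM}
  There is an isomorphism $[HA,\Sigma^2HA']\cong\Hom(A/2A,A')$,
  natural in the abelian groups $A$ and $A'$. For any connective
  spectrum $X$, it takes $k_0$ to multiplication by $\eta$ from
  $\pi_0X$ to $\pi_1X$.
\end{thm}

As in \cite{GJOS17}, we say that $k_0$ is \emph{onto} when this
homomorphism is, that is, when $\pi_1X=\eta\cdot\pi_0X$.

\subsection{Application to strict skeletal Picard 2-categories}

\begin{thm}\label{thm:eta}
  Let $\cD$ be a permutative Gray-monoid with symmetry groupoid $\cP$.
  Then $K\cP$ is a stable 1-type, and $\eta^2[x]=0$ in $\pi_2K\cD$ for
  every object $x$ that has a strict inverse.
\end{thm}

\begin{proof}
  The monoid $\pi_0B\cP$ is a quotient of the group $G$, so it is a
  group. By Theorem~\ref{thm:K}, $\Omega^\infty K\cP\simeq B\cP$.
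  Since $\cP$ is a groupoid, $\pi_iK\cP=0$ for $i\geq2$.

  Let $j\colon K\cP\to K\cD$ be induced by the strict map of
  Proposition~\ref{prop:sub}. An object $x\in G$ has a class
  $u\in\pi_0K\cP$ with $j_*u=[x]$. Hence $\eta^2[x]=j_*(\eta^2u)$, and
  $\eta^2u$ lies in $\pi_2K\cP=0$.
\end{proof}

\begin{thm}\label{thm:main}
  Let $\cD$ be a strict skeletal Picard 2-category and put $X=K\cD$.
  Then $\eta^2\cdot\pi_0X=0$. If moreover $k_0$ is onto, then $k_1i_1$
  is null and the 0-connected cover of $X$ is equivalent to
  $\Sigma H\pi_1X\times\Sigma^2H\pi_2X$.
\end{thm}

\begin{proof}
  Since $\cD$ is skeletal, $xx^*\simeq e\simeq x^*x$ implies
  $xx^*=e=x^*x$. So every object has a strict inverse. By
  Theorem~\ref{thm:K} we have $\Omega^\infty X\simeq B\cD$. Thus $X$
  is a stable 2-type and every element of $\pi_0X$ is the class of an
  object. Theorem~\ref{thm:eta} gives $\eta^2\cdot\pi_0X=0$.

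  If $k_0$ is onto, then
  \[
    \eta\cdot\pi_1X=\eta^2\cdot\pi_0X=0.
  \]
  The 0-connected cover $X'$ of $X$ is the fiber of $k_1i_1$, so
  $k_1i_1$ is the suspension of the bottom Postnikov invariant of
  $\Sigma^{-1}X'$. By Theorem~\ref{thm:EM}, that invariant corresponds
  to $\eta\colon\pi_1X\to\pi_2X$, which is zero. Hence $k_1i_1$ is
  null, and its fiber $X'$ is the stated product.
\end{proof}

\begin{cor}\label{cor:sphere}
  Let $\cD$ be a strict Picard 2-category such that $K\cD$ is
  equivalent to the 2-truncation of $\bS$. Then no object whose class
  in $\pi_0K\cD\cong\bZ$ is odd has a strict inverse. In particular,
  $\cD$ is not skeletal.
\end{cor}

\begin{proof}
  The group $\pi_2\bS\cong\bZ/2$ is generated by $\eta^2$
  \cite{Tod62}, so $\eta^2n\neq0$ for odd $n$. Apply
  Theorem~\ref{thm:eta} for the first claim and
  Theorem~\ref{thm:main} for the second.
\end{proof}

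This completes the proof of Theorems~\ref{thm:intro-main}
and~\ref{thm:intro-eta}.

\begin{rmk}
  The argument breaks down for weak inverses, as \cite{GJO19} shows it
  must. To make $\pi_0B\cP$ a group, one would have to add
  equivalences $xx^*\simeq e$ to $\cP$. Their Gray structure 2-cells
  need not be identities, so Proposition~\ref{prop:sub} would fail.
\end{rmk}

The map $K\cP\to K\cD$ also imposes conditions that $k_0$ and $k_1i_1$
do not detect. The following example is not needed for the results
above.

\begin{example}
  Let $X$ be the fiber of
  $\Sq^2\Sq^1\colon H\bZ/2\to\Sigma^3H\bZ/2$. Since $\pi_1X=0$, both
  $k_0$ and $k_1i_1$ vanish. Nevertheless $X$ has no strict skeletal
  model.

  Suppose that $\cD$ is such a model, and put $Y=K\cP$. In both $\cP$
  and $\cD$ the path components correspond bijectively to the objects
  of $\cD$, so $Y\to X$ is an isomorphism on $\pi_0$. As $Y$ is a
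  stable 1-type, the composite $p\colon Y\to X\to H\bZ/2$ fits into a
  cofiber sequence
  \[
    Y\xrightarrow{\,p\,}H\bZ/2\xrightarrow{\,k_0^Y\,}\Sigma^2H\pi_1Y.
  \]
  Because $p$ factors through $X$, the map $\Sq^2\Sq^1\circ p$ is
  null. So $\Sq^2\Sq^1$ factors through $k_0^Y$. By the naturality in
  Theorem~\ref{thm:EM}, $k_0^Y$ in turn factors through $\Sq^2$, the
  generator of $[H\bZ/2,\Sigma^2H\bZ/2]$. It follows that
  $\Sq^2\Sq^1=\theta\,\Sq^2$ for a Steenrod operation $\theta$ of
  degree 1. Then $\Sq^2\Sq^1$ is either $0$ or $\Sq^1\Sq^2=\Sq^3$.
  This is impossible, since $\Sq^2\Sq^1$ and $\Sq^3$ are linearly
  independent in the Steenrod algebra \cite[Chapter 3]{MT68}.
\end{example}

\begin{thebibliography}{GJOS17}

\bibitem[CCG10]{CCG10}
P.~Carrasco, A.~M. Cegarra, and A.~R. Garz\'on,
\emph{Nerves and classifying spaces for bicategories},
Algebr. Geom. Topol. \textbf{10} (2010), 219--274.

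\bibitem[EM54a]{EM54a}
S.~Eilenberg and S.~Mac~Lane,
\emph{On the groups $H(\Pi,n)$. II. Methods of computation},
Ann. of Math. (2) \textbf{60} (1954), 49--139.

\bibitem[EM54b]{EM54b}
S.~Eilenberg and S.~Mac~Lane,
\emph{On the groups $H(\Pi,n)$. III. Operations and obstructions},
Ann. of Math. (2) \textbf{60} (1954), 513--557.

\bibitem[GJO17]{GJO17}
N.~Gurski, N.~Johnson, and A.~M. Osorno,
\emph{$K$-theory for 2-categories},
Adv. Math. \textbf{322} (2017), 378--472. arXiv:1503.07824.

\bibitem[GJO19]{GJO19}
N.~Gurski, N.~Johnson, and A.~M. Osorno,
\emph{The 2-dimensional stable homotopy hypothesis},
J. Pure Appl. Algebra \textbf{223} (2019), 4348--4383.
arXiv:1712.07218.

\bibitem[GJOS17]{GJOS17}
N.~Gurski, N.~Johnson, A.~M. Osorno, and M.~Stephan,
\emph{Stable Postnikov data of Picard 2-categories},
Algebr. Geom. Topol. \textbf{17} (2017), 2763--2806.
arXiv:1606.07032.

\bibitem[JO12]{JO12}
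N.~Johnson and A.~M. Osorno,
\emph{Modeling stable one-types},
Theory Appl. Categ. \textbf{26} (2012), 520--537.

\bibitem[JY21]{JY21}
N.~Johnson and D.~Yau,
\emph{2-Dimensional Categories},
Oxford University Press, 2021. arXiv:2002.06055.

\bibitem[MT68]{MT68}
R.~E. Mosher and M.~C. Tangora,
\emph{Cohomology Operations and Applications in Homotopy Theory},
Harper \& Row, 1968.

\bibitem[SP11]{SP11}
C.~J. Schommer-Pries,
\emph{The classification of two-dimensional extended topological field
theories}, arXiv:1112.1000.

\bibitem[Seg74]{Seg74}
G.~Segal,
\emph{Categories and cohomology theories},
Topology \textbf{13} (1974), 293--312.

\bibitem[Sim98]{Sim98}
C.~Simpson,
\emph{Homotopy types of strict 3-groupoids},
arXiv:math/9810059.

\bibitem[Tod62]{Tod62}
H.~Toda,
\emph{Composition Methods in Homotopy Groups of Spheres},
Ann. of Math. Stud. 49, Princeton University Press, 1962.

\end{thebibliography}

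\end{document}
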